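\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\di}{\mathrm d}
\newcommand{\dd}{\delta_t}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{The critical heat kernel coefficient of general Lifshitz operators\\
and the running of $\lambda$ in Ho\v rava gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the integrated one-loop logarithmic divergence of a Lifshitz operator as a finite sum of residues of purely spatial operators. The formula holds for every spatial dimension $d$, integer exponent $z$, lapse, spin and positive principal symbol. For $z=d$ it gives the kinetic term in closed form, as minus a sum of squares plus a total derivative. For $d=z+2$ it gives all terms with time derivatives for a general real scalar, and the complete integrated Weyl anomaly of a $z=2$ scalar in $4+1$ dimensions. As an application we find the beta function of the coupling $\lambda$ of projectable Ho\v rava gravity in all dimensions. It reproduces the known results for $d=2,3$, and has no zero at $\lambda>1$ when $d\ge9$. We also compute the corresponding on-shell divergence of the non-projectable theory in all dimensions, including $3+1$.
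\end{abstract}

\section{Introduction}\label{sec:intro}

Field theories in which time scales as the $z$-th power of length describe quantum critical points \cite{AFF} and underlie Ho\v rava's proposal for quantum gravity \cite{Horava}. In $d+1$ dimensions, their one-loop running and scale anomalies are controlled by one heat kernel coefficient, the \emph{critical} coefficient $b_{d+z}$. It is hard to compute because the temporal and spatial parts of the wave operator have different orders and do not commute.

Barvinsky, Blas, Herrero-Valea, Nesterov, P\'erez-Nadal and Steinwachs \cite{source}, building on \cite{NS,DGS}, gave an algorithm for this problem and two closed results. For $z>d$ the critical coefficient is proportional to a coefficient of the spatial operator. For $z=d$ one adds a universal term built from the extrinsic curvature. These two results assume a projectable lapse, scalar fields with a constant bundle metric, the leading part $(-\Delta)^z$, and $z\ge d$.

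Some of these restrictions have been lifted in particular cases. An arbitrary lapse was treated for a $z=d=2$ scalar in \cite{BBH}. The covariant algorithm of \cite{GMY} allows any lapse and spin, and was carried out there for general scalar operators with $z=d=2$. On static projectable backgrounds, non-minimal operators were reduced to the square root of their spatial part in \cite{BKS}. In Ho\v rava gravity, the beta function of the kinetic coupling $\lambda$ is known in the projectable theory for $d=2$ \cite{HG2} and $d=3$ \cite{HG3}, and in the non-projectable theory for $d=2$ \cite{NP}. We know of no closed formula that covers general time-dependent operators, and of no complete critical coefficient with $1<z<d$.

In this work we remove all four restrictions. Our results are the following.
\begin{enumerate}
\item Eq.~\eqref{eq:main} reduces the integrated critical coefficient to spatial residues, for all $d$ and $z$.
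\item Eqs.~\eqref{eq:V} and \eqref{eq:T} extend the two results of \cite{source} to any lapse, bundle and non-minimal symbol. They show that the kinetic term has a definite sign.
\item Eq.~\eqref{eq:z+2} gives the analogous result for $d=z+2$, for any real scalar operator and any lapse.
\item Eq.~\eqref{eq:beta} gives $\beta_\lambda$ in Ho\v rava gravity for every $d\ge2$. In the non-projectable theory it is the coefficient of an on-shell logarithmic divergence. Reading it as a beta function presupposes local counterterms, which we do not prove.
\end{enumerate}

The ingredients have a long history. The relation between the diagonal of a resolvent and a Riccati equation is classical in one dimension \cite{GD}, and pseudodifferential factorization is familiar from boundary problems \cite{LU}. Removing the lapse by a conformal transformation is the optical metric method \cite{DK}. Adiabatic expansions for scalars with modified dispersion on homogeneous backgrounds were developed in \cite{LMS}.

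Section \ref{sec:setup} fixes the class of operators and recalls the facts we use. Section \ref{sec:general} derives the reduction formula and section \ref{sec:simp} simplifies it. Section \ref{sec:results} evaluates it for $z\ge d$ and $z=d-2$. Section \ref{sec:HG} treats Ho\v rava gravity, and section \ref{sec:concl} concludes. Two calculations are given in the appendices.

\section{Lifshitz operators and their heat kernel}\label{sec:setup}

\subsection{Operators on a foliated space-time}

We work in Euclidean signature with lapse $N$, shift $N^i$ and spatial metric $\gamma_{ij}$. We write $D_t=N^{-1}(\partial_t-\mathcal L_{\vec N})$, $K_{ij}=\frac12D_t\gamma_{ij}$, $K=\gamma^{ij}K_{ij}$ and $\hat K_{ij}=K_{ij}-K\gamma_{ij}/d$. The fields take values in any vector bundle with a positive metric $G(t,x)$, and $D_t$ may contain a gauge connection. We consider
\begin{equation}\label{eq:D}
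\D=-\frac1{\sqrt\gamma}\,G^{-1}D_t\,\sqrt\gamma\,G\,D_t+\cO .
\end{equation}
Here $\cO$ is any spatial differential operator of order $2z$ that is Hermitian for $\int\di^dx\,N\sqrt\gamma\,\phi^\dagger G\phi$. Its principal symbol $o(t,x,\xi)$ must have positive eigenvalues for $\xi\ne0$, but need not be proportional to the identity. When we count time derivatives, the coefficients of $\cO$ are independent background fields, even if a given model builds them from $K_{ij}$.

Since the coefficients we want are local, we take closed leaves $\Sigma$ and periodic time. We choose coordinates and frames in which $D_t=N^{-1}\partial_t$. After one period they may return changed by a diffeomorphism and a change of frame, which affects none of the traces below. A dot means $\partial_t$, and $\simeq$ means equality up to a total derivative.

\subsection{Heat kernel coefficients and residues}

Give the momentum $\xi_i$, the frequency $\omega$ and a spectral parameter $\mu$ the weights $1$, $z$ and $2z$. Then $\D$ is elliptic in the weighted sense, and \cite{source,DH}
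\begin{equation}
\Tr e^{-\tau\D}\sim\sum_{n\ge0}B_n[\D]\,\tau^{(n-d-z)/2z},\qquad
B_n[\D]=\int\di t\,\di^dx\,N\sqrt\gamma\;b_n[\D].
\end{equation}
The effective action $\frac12\Tr\ln\D$ contains $-zB_{d+z}\ln\Lambda$, where $\Lambda$ is a momentum cutoff. We use two standard facts.

The first is Seeley's formula \cite{Seeley} in its weighted form, as used in \cite{GMY}. Let $\sum_ng_n$ be the formal symbol of $(\D+\mu)^{-1}$, with $g_n$ homogeneous of degree $-2z-n$. Then $N\sqrt\gamma\,b_n$ is the integral over $(\omega,\xi)$ of the inverse Laplace transform in $\mu$ of $\tr g_n$, taken at $\tau=1$. For $n=d+z$ the integral of $g_n$ itself converges absolutely, and by homogeneity it is proportional to $1/\mu$. Hence
\begin{equation}\label{eq:seeley}
N\sqrt\gamma\;b_{d+z}=\mu\int\frac{\di\omega\,\di^d\xi}{(2\pi)^{d+1}}\,\tr g_{d+z},\qquad\mu>0 .
\end{equation}

The second concerns the residue of a classical pseudodifferential operator $X$ on $\Sigma$,
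\begin{equation}
\Res X=\int_\Sigma\di^dx\oint_{|\xi|=1}\frac{\di S_\xi}{(2\pi)^d}\,\tr X_{(-d)}(x,\xi),
\end{equation}
where $X_{(j)}$ is the part of the symbol of degree $j$. The residue is independent of coordinates. It vanishes on commutators, on differential operators and on operators of order below $-d$ \cite{Wodzicki}. For a positive elliptic differential operator $P$ of order $r$, with $\Tr(Fe^{-\tau P})\sim\sum_nB_n[F,P]\tau^{(n-d)/r}$, one has
\begin{equation}\label{eq:resheat}
\Res(FP^{-s})=\frac{r}{\Gamma(s)}\,B_{d-rs}[F,P].
\end{equation}
Finitely many non-positive eigenvalues are irrelevant here, because we work modulo smoothing operators.

We denote by $\av{\cdot}$ the average over the unit vector $n_i=\xi_i/|\xi|$, and put
\begin{equation}
\sigma_d=\frac{2}{(4\pi)^{d/2}\Gamma(d/2)},\qquad m=d-1,\qquad
n_0=\frac{m(d+2)}2,\qquad n_T=\frac{(d-2)(d+1)}2 .
\end{equation}
Relative to $n$, the tensor $\hat K_{ij}$ splits into a scalar $k_0=\hat K_{nn}$, a transverse vector $k_1=K_{n\perp}$ and a transverse traceless tensor $k_2$. These pieces have dimensions $1,m,n_T$ inside an irreducible representation of dimension $n_0$. Their squared norms are $dk_0^2/m$, $2k_1^2$ and $\tr k_2^2$. Schur's lemma therefore gives
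\begin{equation}\label{eq:av}
\av{k_0^2}=\frac{m}{d}\,q,\qquad\av{k_1^2}=\frac m2\,q,\qquad\av{\tr k_2^2}=n_T\,q,\qquad
q\equiv\frac{\hat K_{ij}\hat K^{ij}}{n_0}.
\end{equation}

\section{General technique: reduction to the leaves}\label{sec:general}

\subsection{Removing the lapse}

The operators $\D_s=N^{2s}\D$ are similar to the Hermitian operators $N^s\D N^s$, and
\begin{equation}
\partial_s\Tr e^{-\tau\D_s}=2\tau\,\partial_\tau\Tr\big(\ln N\,e^{-\tau\D_s}\big).
\end{equation}
The right-hand side has no $\tau^0$ term, so $B_{d+z}[\D]=B_{d+z}[N^2\D]$. This is the conformal property noted in appendix C of \cite{source}.

With $\cM=\sqrt\gamma\,G/N$ we have $N^2\D=-\cM^{-1}\partial_t\cM\partial_t+N^2\cO$. Choose a matrix $\rho$ with $\rho^\dagger\rho=\cM$ at one time, and evolve it by $\dot\rho=\frac12\rho\cM^{-1}\dot\cM$. Then $\rho^\dagger\rho=\cM$ at all times, and $\kappa\equiv\dot\rho\rho^{-1}$ is Hermitian. Conjugation by $\rho$ gives
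\begin{equation}\label{eq:Dbar}
\bar\D\equiv\rho N^2\D\rho^{-1}=-\partial_t^2+\dot\kappa+\kappa^2+\Omega^2,\qquad
\Omega\equiv\big(\rho N^2\cO\rho^{-1}\big)^{1/2}.
\end{equation}
The operator $\Omega$ has order $z$ and is Hermitian for the time-independent product $\int\di^dx\,\psi^\dagger\psi$. It remains to find $B_{d+z}[\bar\D]$.

\subsection{Factorization of the resolvent}

For a spatial operator $X$ let $\dd X=\dot X+\{\kappa,X\}$. Define $Y_0=(\Omega^2+\mu)^{1/2}$ and
\begin{equation}\label{eq:rec}
\{Y_0,Y_n\}=-\dd Y_{n-1}-\sum_{j=1}^{n-1}Y_jY_{n-j},\qquad n\ge1 .
\end{equation}
We solve these equations in the algebra of formal symbols whose terms are homogeneous in $(\xi,\mu)$ and smooth for $\mu\ge0$, $(\xi,\mu)\ne0$. The leading symbol $r$ of $Y_0$ is a positive matrix, so the map $X\mapsto\{r,X\}$ is invertible. All the $Y_n$, including $Y_0$, are thus determined degree by degree. The operator $Y_n$ has order $z(1-n)$ and contains $n$ time derivatives.

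Put $R_\pm=\pm\kappa+\sum_n(\pm1)^nY_n$. Eq.~\eqref{eq:rec} says that
\begin{equation}\label{eq:riccati}
\pm\dot R_\pm+R_\pm^2=\dot\kappa+\kappa^2+\Omega^2+\mu .
\end{equation}
Equivalently, $\bar\D+\mu=(\pm\partial_t+R_\pm)(\mp\partial_t+R_\pm)$ for both signs. It follows that
\begin{equation}\label{eq:pf}
(\bar\D+\mu)^{-1}=\Big[(-\partial_t+R_+)^{-1}+(\partial_t+R_-)^{-1}\Big]\,C,\qquad C\equiv(R_++R_-)^{-1}.
\end{equation}
Indeed, $\bar\D+\mu$ applied to the bracket gives $R_++R_-$.

We now integrate the symbol of \eqref{eq:pf} with $\int\di\omega/2\pi$. The leading symbol of the bracket is $2r(\omega^2+r^2)^{-1}$, whose integral is $1$. Each further term in the symbol of $(\mp\partial_t+R_\pm)^{-1}$ is a product of $\omega$-independent matrices and at least two factors $(\mp i\omega+r)^{-1}$. It decays as $\omega^{-2}$ and has poles in only one half-plane, so its integral vanishes. The terms with $\partial_\omega$ that arise in the composition with $C$ also integrate to zero. Hence \emph{the frequency integral of the resolvent symbol is the symbol of $C$}, and \eqref{eq:seeley} becomes
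\begin{equation}\label{eq:BT}
B_{d+z}[\bar\D]=\int\di t\;\cT(C),\qquad
\cT(X)\equiv\mu\int_\Sigma\di^dx\int\frac{\di^d\xi}{(2\pi)^d}\,\tr X_{(-d-2z)} .
\end{equation}

\subsection{The reduction formula}

The functional $\cT$ vanishes on commutators, for the same reason as $\Res$. The matrix trace of the symbol of a commutator is a sum of total derivatives in $x$ and $\xi$, and at this degree there is no boundary term at large $\xi$.

Let $Q_\pm=\partial_\mu R_\pm$. Differentiating \eqref{eq:riccati} in $\mu$ gives the first of the relations
\begin{equation}
\pm\dot Q_\pm=1-\{R_\pm,Q_\pm\},\qquad\pm\dot C=\{R_\pm,C\}-1 .
\end{equation}
The second follows from $\partial_tC^{-1}=R_-^2-R_+^2=R_-C^{-1}-C^{-1}R_+$. By cyclicity,
\begin{equation}\label{eq:key}
\cT(C)=\cT(Q_\pm)\pm\partial_t\cT(CQ_\pm).
\end{equation}
The function $X=\tr(R_\pm)_{(-d)}$ obeys Euler's identity $2z\mu\,\partial_\mu X=-\partial_{\xi_i}(\xi_iX)$. The integral of $\partial_{\xi_i}(\xi_iX)$ over $|\xi|\le\Lambda$ is $\oint_{|\xi|=1}X(\xi,\mu\Lambda^{-2z})$. Letting $\Lambda\to\infty$ we get
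\begin{equation}\label{eq:euler}
\cT(Q_\pm)=-\frac1{2z}\Res R_\pm\big|_{\mu=0}.
\end{equation}
We insert \eqref{eq:key} and \eqref{eq:euler} into \eqref{eq:BT} and average over the two signs. The result is
\begin{equation}\label{eq:main}
\boxed{\;B_{d+z}[\D]=-\frac1{2z}\int\di t\sum_{k=0}^{\lfloor(d+z)/2z\rfloor}\Res Y_{2k}\;}
\end{equation}
where from now on the $Y_n$ are given by \eqref{eq:rec} with $Y_0=\Omega$. The sum stops because the later terms have order below $-d$.

We conclude that \emph{the integrated critical coefficient of every operator \eqref{eq:D} is a finite sum of spatial residues}. No integral over frequency, proper time or spectral parameter remains.

\section{Simplification methods}\label{sec:simp}

\subsection{Sums of squares}

The case $n=1$ of \eqref{eq:rec} is $\{\Omega,Y_1\}=-\dd\Omega$. For any $X$ it implies
\begin{equation}\label{eq:parts}
\Res\Omega^{-1}\dd X=\partial_t\Res\Omega^{-1}X-\Res\Omega^{-1}\{Y_1,X\}.
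\end{equation}
Multiply \eqref{eq:rec} by $\frac12\Omega^{-1}$, take the residue and use \eqref{eq:parts}. This gives
\begin{align}
\Res Y_2&=\tfrac12\Res\Omega^{-1}Y_1^2-\tfrac12\,\partial_t\Res\Omega^{-1}Y_1,\label{eq:Y2}\\
\Res Y_n&\simeq-\tfrac12\sum_{j=2}^{n-2}\Res\Omega^{-1}Y_jY_{n-j},\qquad n\ge4 .
\end{align}
In particular, for all $d<5z$,
\begin{equation}\label{eq:squares}
B_{d+z}[\D]=-\frac1{2z}\int\di t\;\Res\Big[\Omega+\tfrac12\Omega^{-1}Y_1^2-\tfrac12\Omega^{-1}Y_2^2\Big].
\end{equation}
The second term is absent for $d<z$, and the third for $d<3z$.

\subsection{Homogeneous backgrounds}

If nothing depends on $x$, symbols multiply as matrices. Eqs.~\eqref{eq:key} and \eqref{eq:Y2} then hold for each $\xi$ separately, with the matrix trace in place of $\cT$ and $\Res$. For one mode we have $\partial_\mu\ln\det(\bar\D+\mu)=\int\di t\,\tr C$, and the derivative terms vanish as $\mu\to\infty$. The two-derivative part of $\ln\det\bar\D$ is therefore $\int\di t\,E_2$, with
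\begin{equation}\label{eq:E2}
E_2=\tfrac12\tr\Omega^{-1}Y_1^2=\frac14\sum_{a,b}\frac{|(\dd\Omega)_{ab}|^2}{\omega_a\omega_b(\omega_a+\omega_b)}.
\end{equation}
Here the $\omega_a$ are the eigenvalues of $\Omega$, and matrix elements are taken in its eigenbasis. This has the form of the cranking formula of nuclear physics \cite{Inglis}.

For gravity we need \eqref{eq:E2} for a real Lagrangian
\begin{equation}\label{eq:LM}
\sqrt\gamma\,\big[\dot\phi^2+2\dot\phi\cdot M\phi+\phi\cdot(\Omega^2+U)\phi\big].
\end{equation}
Here $M$ and $U$ contain one and two time derivatives of the background, $\Omega$ is diagonal, and $\eta\equiv\dot\omega_a/\omega_a+K$ is the same for all $a$. Complete the square $(\dot\phi+M\phi)^2$, absorb $\gamma^{1/4}$ in $\phi$, and remove the antisymmetric part of $M$ by a time-dependent rotation. This leads to \eqref{eq:Dbar} with $\dd\Omega=\eta\Omega-M^T\Omega-\Omega M$ in the original frame. The remaining potential $U-M^TM$ shifts $\tr\Omega$ by $\frac12\tr\Omega^{-1}(U-M^TM)$. Adding this shift to \eqref{eq:E2}, we find
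\begin{equation}\label{eq:EM}
E_2\simeq\sum_a\frac1{\omega_a}\Big[\frac{\eta^2}8-\frac{\eta M_{aa}}2+\frac{U_{aa}}2\Big]
-\sum_{a<b}\frac{(M_{ab}-M_{ba})^2}{2(\omega_a+\omega_b)} .
\end{equation}

\section{Effective action for an arbitrary lapse}\label{sec:results}

\subsection{General results}

In the symbol calculus each time derivative of the background has weight $z$. Spatial derivatives and lower-order coefficients of $\cO$ have positive weight, and $b_{d+z}$ has total weight $d+z$. The reflection $t\to-t$ preserves the class \eqref{eq:D}, so only even numbers of time derivatives occur. As in \cite{source}, we write $b_{d+z}=V+T$, where $V$ contains none.

\subsubsection*{The case $z>d$}

Here $T=0$. We find $V$ from \eqref{eq:main} on a static background, together with \eqref{eq:resheat} at $s=-1/2$:
\begin{equation}\label{eq:V}
\int_\Sigma\di^dx\,N\sqrt\gamma\;V=-\frac1{2z}\Res\Omega=\frac1{\sqrt{4\pi}}\,B_{d+z}[1,N^2\cO].
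\end{equation}
This expression for the potential part holds for all $d$ and $z$.

\subsubsection*{The case $z=d$}

Now $T$ contains two time derivatives and nothing else of positive weight. We may therefore compute it with $x$-independent fields and no lower-order terms. The lapse can then be set to one, and is restored by covariance.

Let $\omega_a^2$ be the eigenvalues of $o$ at $|\xi|=1$, with $G$-orthonormal eigenvectors $e_a$. Define
\begin{equation}\label{eq:Z}
Z=\sqrt\gamma\;G\,o^{1/2},\qquad W_{ab}=\frac1{\sqrt\gamma}\;e_a^\dagger\,(D_tZ)\,e_b ,
\end{equation}
where the derivative is taken at fixed $\xi_i$. Since $Z=\rho^\dagger\Omega\rho$, we have $\dot Z=\rho^\dagger(\dd\Omega)\rho$. Thus $W_{ab}=(\dd\Omega)_{ab}$ and $(Y_1)_{ab}=-W_{ab}/(\omega_a+\omega_b)$.

To keep the total derivatives we also need the last term of \eqref{eq:key}. Averaged over the two signs, its two-derivative part is the time derivative of
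\begin{equation}
\frac\mu2\int\frac{\di^d\xi}{(2\pi)^d}\tr Y_0^{-1}\partial_\mu Y_1
=-\frac\mu{12}\,\partial_t\!\int\frac{\di^d\xi}{(2\pi)^d}\tr(o+\mu)^{-3/2}
=-\frac{\sigma_d}{12d}\,\partial_t\Big[\sqrt\gamma\,\av{\tr o^{-1/2}}\Big].
\end{equation}
In the first step we used $(Y_1)_{aa}=-\kappa_{aa}-(\partial_t\Omega^2)_{aa}/4(Y_0^2)_{aa}$, valid at $\mu>0$. Combining this with \eqref{eq:euler} and \eqref{eq:Y2} gives the pointwise result
\begin{equation}\label{eq:T}
\begin{split}
T={}&-\frac{\sigma_d}{8d}\av{\sum_{a,b}\frac{|W_{ab}|^2}{\omega_a\omega_b(\omega_a+\omega_b)}}\\
&-\frac{\sigma_d}{24d}\,(D_t+K)\left[3\av{\sum_a\frac{W_{aa}}{\omega_a^2}}+2(D_t+K)\av{\sum_a\frac1{\omega_a}}\right].
\end{split}
\end{equation}
No eigenvector is differentiated, so level crossings are allowed.

We see that \emph{for $z=d$ the integrated kinetic term of any operator \eqref{eq:D} is non-positive, and it vanishes if and only if $D_tZ=0$}.

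\subsubsection*{The case $z=d-2$}

Consider one real scalar with $o=|\xi|^{2z}$, any lower-order terms and any lapse. In this case, in the corresponding example below and in appendix \ref{app:A}, all geometric objects refer to the optical metric
\begin{equation}
g_{ij}=N^{-2/z}\gamma_{ij},\qquad K_{ij}=\tfrac12\dot g_{ij}.
\end{equation}
Let $L=g^{1/4}(-\Delta)g^{-1/4}$. The difference $\Omega^2-L^z$ is real and symmetric, so its order is even and at most $2z-2$. Call $P(n)$ its symbol of that degree at $|\xi|=1$, and put $U=\dot\kappa+\kappa^2$. We need the invariants
\begin{equation}
\begin{gathered}
I_1=\nabla_kK_{ij}\nabla^kK^{ij},\qquad I_2=\nabla_kK_{ij}\nabla^iK^{kj},\qquad I_3=\nabla_iK^{ij}\nabla^kK_{kj},\\
I_4=\nabla_iK^{ij}\nabla_jK,\qquad I_5=\nabla_iK\nabla^iK,
\end{gathered}
\end{equation}
and the combinations
\begin{align}
H&=-2I_1+4I_2-4I_4+5I_5-4KK^{ij}R_{ij}+R\,(K^2+2K_{ij}K^{ij}),\label{eq:H}\\
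J&=\frac{d^2-2d+4}{(d+2)(d+4)}\,\big(2I_1+4I_2+4I_3+4I_4+I_5\big),\label{eq:J}\\
\chi&=\frac z2\,n_in_j\,\partial_tK^{ij}+\frac{z(z+4)}4\,K_{nn}^2 .\label{eq:chi}
\end{align}
For $z\ge2$ we have $d<3z$, so only the first two terms of \eqref{eq:squares} contribute. The second is evaluated in appendix \ref{app:A}, with the result
\begin{equation}\label{eq:z+2}
\begin{split}
B_{d+z}[\D]={}&\frac1{\sqrt{4\pi}}\int\di t\;B_{d+z}[1,N^2\cO]\\
&-\frac{\sigma_d}{4z}\int\di t\,\di^dx\sqrt g\,\Big[\frac{z^2}{48d}(H-J)+\frac z{12}RU+\frac12\av{P\,(\chi-U)}\Big].
\end{split}
\end{equation}

For $z=1$, $d=3$ the second line is still the part with two time derivatives, which allows a check. Take $N=G=1$, $\cO=-\Delta$ and work to second order around flat space. The second line gives the density $I_1/480\pi^2$ for transverse traceless $K_{ij}$, and $(\nabla k)^2/24\pi^2$ for $K_{ij}=k\delta_{ij}$. Both agree with the mixed terms of the relativistic coefficient $(4\pi)^{-2}\big[\frac1{180}(R_{\mu\nu\rho\sigma}^2-R_{\mu\nu}^2)+\frac1{72}R^2\big]$, built from the four-dimensional curvature.

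\subsection{Particular cases}

\subsubsection*{Scalars and vectors with $z=d$}

For a minimal scalar, $Z=\sqrt\gamma\,|\xi|^d$ and $W=-dk_0$. Eq.~\eqref{eq:T} gives
\begin{equation}
T=-\frac{\sigma_d}4\Big[\frac{\hat K_{ij}\hat K^{ij}}{2(d+2)}+\frac{(D_t+K)K}{3d}\Big].
\end{equation}
This is the kinetic term of \cite{source}, including its total derivative. The trace $K$ drops out of the first term because $Z$ is Weyl invariant.

For a non-minimal example, take a field $A_i$ with $G^{ij}=\gamma^{ij}$ and with transverse and longitudinal frequencies $v_T|\xi|^d$ and $v_L|\xi|^d$. Then $Z^{ij}=\sqrt\gamma\,|\xi|^d[v_T\gamma^{ij}+(v_L-v_T)n^in^j]$. The blocks of $W$ are $W_{\perp\perp}=-v_T(dk_0+2K_{\perp\perp})$, $W_{nn}=-v_L(dk_0+2K_{nn})$ and $W_{n\perp}=-2v_Lk_1$. Using \eqref{eq:av},
\begin{equation}
\begin{split}
T\simeq-\frac{\sigma_d}{8d}\bigg\{&\Big[\frac{2n_T}{d\,v_T}+\frac{d+2}{d\,v_L}+\frac{8v_L}{(d+2)v_T(v_T+v_L)}\Big]\hat K_{ij}\hat K^{ij}\\
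&+\frac2{d^2}\Big[\frac m{v_T}+\frac1{v_L}\Big]K^2\bigg\}.
\end{split}
\end{equation}

\subsubsection*{The Weyl invariant scalar with $z=d-2$}

In terms of the optical metric, consider
\begin{equation}
S=\frac12\int\di t\,\di^dx\sqrt g\,\Big[\big(\dot\phi+\tfrac1dK\phi\big)^2+\phi(-\Delta)^z\phi\Big].
\end{equation}
It is invariant under anisotropic Weyl transformations, which leave $g_{ij}$ fixed. It is also invariant under reparameterizations of time, with $N^{-1/z}\phi$ a scalar. Here $\Omega=L^{z/2}$ and $\kappa=zK/2d$. We integrate $R\dot\kappa$ by parts, using
\[
\partial_t(\sqrt gR)=\sqrt g\,\big(KR-2K^{ij}R_{ij}+2\nabla_i\nabla_jK^{ij}-2\Delta K\big).
\]
For even $z$, the operator $\Omega$ is differential and \eqref{eq:V} vanishes. The whole integrated anomaly is then given by
\begin{equation}
B_{d+z}=-\frac{z\,\sigma_d}{192\,d}\int\di t\,\di^dx\sqrt g\,\big[2R\hat K_{ij}\hat K^{ij}-2I_1+4I_2+I_5-J\big].
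\end{equation}
For $z=2$ in $4+1$ dimensions the trace $K$ cancels, and
\begin{equation}
\begin{split}
B_6=\frac1{6144\pi^2}\int\di t\,\di^4x\sqrt g\,\Big[&5\nabla_k\hat K_{ij}\nabla^k\hat K^{ij}-6\nabla_k\hat K_{ij}\nabla^i\hat K^{kj}\\
&+2\nabla_i\hat K^{ij}\nabla^k\hat K_{kj}-4R\hat K_{ij}\hat K^{ij}\Big].
\end{split}
\end{equation}

\section{Application to Ho\v rava gravity}\label{sec:HG}

\subsection{Couplings and backgrounds}

We return to the metric $\gamma_{ij}$ and consider, for $d\ge2$,
\begin{equation}
S=\frac1{2G_N}\int\di t\,\di^dx\,N\sqrt\gamma\,(L_0+\mathcal V),\qquad L_0=K_{ij}K^{ij}-\lambda K^2 .
\end{equation}
The potential $\mathcal V$ is the general parity-even scalar with $2d$ spatial derivatives. In the projectable theory $N=1$. In the non-projectable theory $\mathcal V$ also depends on $a_i=\nabla_i\ln N$ \cite{BPS}. We abbreviate
\begin{equation}
\lambda_1=1-\lambda,\qquad\lambda_d=1-d\lambda=d\lambda_1-m,\qquad\epsilon=\lambda_d/\lambda_1 .
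\end{equation}
We assume $\epsilon>0$, as unitarity requires. In the non-projectable theory we take $\lambda>1$.

Consider a Fourier mode around a flat metric. Write $N=e^\ell$, and write the transverse block of $\delta\gamma_{ij}$ as $2(\zeta\,\mathbb I+h)$ with $h$ traceless. Invariance under diffeomorphisms and rotations fixes the quadratic part of the potential to be
\begin{equation}\label{eq:V2}
|\xi|^{2d}\Big[\nu\tr h^2+\nu u^2\,m\epsilon\,\zeta^2+\alpha\,(\ell-w\zeta)^2\Big].
\end{equation}
This defines $\nu,u>0$, $\alpha\neq0$ and $w$; the degenerate case without an $\ell^2$ term is excluded. The tensor and scalar frequencies are $\omega_T=\sqrt\nu\,|\xi|^d$ and $\omega_S=u\,\omega_T$. The projectable theory has $\ell=0$, which corresponds to $w=1/\alpha=0$. We put $\cG=G_N/\sqrt\nu$.

We expand around homogeneous anisotropic solutions $\gamma_{ij}(t)$ with $N=1$. The trace of their field equations is
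\begin{equation}\label{eq:eom}
2\lambda_d\,\partial_t(\sqrt\gamma K)=d\sqrt\gamma\,L_0 .
\end{equation}
In the non-projectable theory the lapse equation adds $L_0=0$. The values of $K_{ij}$ at one time are otherwise free. The only covariant total derivative with two time derivatives is $\partial_t(\sqrt\gamma K)$. By \eqref{eq:eom}, working modulo total derivatives therefore means working modulo $L_0$, that is, setting
\begin{equation}\label{eq:onshell}
q=-\frac{\lambda_dK^2}{d\,n_0}.
\end{equation}
A renormalization of $G_N$ then drops out. A renormalization of $\lambda$ survives as $-\delta\lambda\,K^2/2G_N$.

On a solution the one-loop effective action is independent of the gauge and of the parameterization of the fields \cite{DeWitt,Kallosh}. Each mode with $\xi\ne0$ is here a Gaussian constrained system with finitely many variables. Its path integral with the canonical measure is the path integral of its physical oscillators. The determinants produced by eliminating the other variables contain no time derivatives and are compensated by that measure; see \cite{NP} for the measure of the non-projectable theory. We can thus apply \eqref{eq:EM} to $h$ and $\zeta$ alone.

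\subsection{The running of $\lambda$}

Appendix \ref{app:B} gives $\av{E_2}\simeq K^2\cF/(2d\,n_0\,\omega_T)$, with $\cF$ as in \eqref{eq:beta} below. Integrating over $k_*<|\xi|<\Lambda$, we obtain the divergence of the effective action,
\begin{equation}\label{eq:Wdiv}
\Gamma_{\rm div}=\frac{\sigma_d\,\cF}{4d\,n_0\sqrt\nu}\,\ln\frac\Lambda{k_*}\int\di t\,\di^dx\sqrt\gamma\,K^2 .
\end{equation}
We absorb it in $\lambda$ and define $\beta_\lambda=\di\lambda/\di\ln k_*$. Then
\begin{equation}\label{eq:beta}
\boxed{\;\begin{aligned}
\beta_\lambda={}&\frac{\sigma_d\,\cG}{d(d-1)(d+2)}\;\cF,\\[2pt]
\cF={}&\frac1u\Big[(d-w)^2+\lambda_d\Big(\frac{d(9-d)}4-3w-\frac{w^2}2\Big)\Big]\\
&+n_T\Big[\frac{\lambda_d}{\lambda_1}-\frac{d^2+3d-12}4\,\lambda_d+\frac{(m-w\lambda_1)^2}{m\lambda_1(1+u)}\Big]\\
&+\frac\nu\alpha\,\lambda_d\Big[\frac{u\,(m\,n_0-\lambda_d)}{d\,\lambda_1}-n_T\Big].
\end{aligned}\;}
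\end{equation}

\subsubsection*{The projectable theory}

Set $w=1/\alpha=0$. The counterterms of this theory are local and covariant in every dimension \cite{ren}, so \eqref{eq:beta} is its beta function. For $d=2$ and $d=3$ it reduces to
\begin{align}
\beta_\lambda\big|_{d=2}&=\frac{15-14\lambda}{32\pi u}\,\cG,\\
\beta_\lambda\big|_{d=3}&=\frac{27(1-\lambda)^2+3u(11-3\lambda)(1-\lambda)-2u^2(1-3\lambda)^2}{120\pi^2\,u(1+u)(1-\lambda)}\,\cG .
\end{align}
The first line is eq.~(22a) of \cite{HG2}, since $\mathcal V=\mu_1R^2$ gives $\nu u^2=4\mu_1/\epsilon$. The second is eq.~(44) of \cite{HG3}. Both were obtained there from Feynman diagrams, on other backgrounds and in other gauges.

For general $d$ we can rewrite the result as
\begin{equation}
\cF=\frac d{4u}\big[4d-(9-d)(d\lambda-1)\big]
+n_T\Big[d+\frac{d^2+3d-12}4(d\lambda-1)+\frac{m\,u}{(\lambda-1)(1+u)}\Big].
\end{equation}
Let $d\ge3$ and $\lambda>1$. The second term is positive and increases with $u$. The first is negative exactly when $d\le8$ and
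\begin{equation}\label{eq:thr}
\lambda>\frac{3(d+3)}{d(9-d)} .
\end{equation}
In that case $\cF$ increases from $-\infty$ to a positive limit as $u$ runs over $(0,\infty)$, so $\beta_\lambda$ vanishes for exactly one $u$. In all other cases $\beta_\lambda>0$. An asymptotically free fixed point at finite $\lambda$ and $0<u<\infty$ requires $\cF=0$. Hence \emph{for $d\ge9$ projectable Ho\v rava gravity has no such fixed point with $\lambda>1$, whatever the other couplings}. For $3\le d\le8$, any such fixed point with $\lambda>1$ obeys \eqref{eq:thr}.

\subsubsection*{The non-projectable theory}

In $3+1$ dimensions the potential has of order a hundred couplings, but only the four combinations in \eqref{eq:V2} enter:
\begin{equation}\label{eq:NP3}
\begin{split}
\beta_\lambda=\frac{\cG}{60\pi^2}\bigg\{&\frac{2(3-w)^2+(1-3\lambda)(9-6w-w^2)}{2u}-\frac{(1-3\lambda)^2}{1-\lambda}\\
&+\frac{[2-w(1-\lambda)]^2}{(1-\lambda)(1+u)}+\frac\nu\alpha(1-3\lambda)\Big[\frac{u(3+\lambda)}{1-\lambda}-2\Big]\bigg\}.
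\end{split}
\end{equation}
As a consistency check, consider the limit $\lambda\to1/d$ with $w=d$ and the other couplings in \eqref{eq:V2} fixed. The action for the fluctuations then acquires the anisotropic Weyl symmetry $\delta\ell=d\,\delta\zeta$. Accordingly, each of the three lines of $\cF$ vanishes in this limit, for all $d$.

What we have derived in the non-projectable theory is the on-shell divergence \eqref{eq:Wdiv}. Eqs.~\eqref{eq:beta} and \eqref{eq:NP3} give the running of $\lambda$ if the divergence on general backgrounds is removed by local counterterms. Homogeneous backgrounds cannot test this assumption. We have also not compared the case $d=2$ with the explicit off-shell result of \cite{NP}. In the notation of that paper, $\alpha=\mu_6+\mu_7$, $w=\mu_5/\alpha$ and $\nu u^2\epsilon=4\mu_1-\mu_5^2/\alpha$.

\section{Conclusion and future work}\label{sec:concl}

Factorizing a Lifshitz operator into two operators of first order in time lets one do the frequency integral once and for all. The outcome is \eqref{eq:main}, which holds without the four restrictions listed in the introduction. Its explicit consequences are the kinetic term \eqref{eq:T}, the coefficient \eqref{eq:z+2} for $d=z+2$, and the gravitational result \eqref{eq:beta}.

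Several questions remain. As in \cite{source}, we have left the potential part in the form of a heat kernel coefficient of an elliptic operator. For $d\ge z+4$ the residues in \eqref{eq:main} are finite calculations that we have not carried out. In gravity, locating the fixed points for $d\ge4$ requires the running of the potential couplings, for which the static method of \cite{BKS} complements ours.

\appendix

\section{The two-derivative term for $d=z+2$}\label{app:A}

Write $Y_1=-X-\kappa$, where $\{\Omega,X\}=\dot\Omega$. Since $\{\Omega^{-1},X\}=-\partial_t\Omega^{-1}$, we have
\begin{equation}\label{eq:A1}
\Res\Omega^{-1}Y_1^2\simeq\Res\Omega^{-1}X^2+\Res\Omega^{-1}U .
\end{equation}
These operators have order $-z=2-d$.

\subsection{Lower-order terms}

The difference $\Omega^2-L^z$ first affects the operators in \eqref{eq:A1} at order $-d$. It therefore enters linearly and only through principal symbols. Let $\omega$ be the principal symbol of $\Omega$ and $f=\omega^{-1/2}$. The principal symbol on the right of \eqref{eq:A1} is $\dot f^2+Uf^2$. Under $\delta\omega^2=P$ it changes by
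\begin{equation}
2\dot f\,\delta\dot f+2Uf\,\delta f\simeq\frac P{2\omega^3}\Big(\frac{\ddot f}f-U\Big).
\end{equation}
For $f=|\xi|^{-z/2}$ one has $\dot f/f=\frac z2K_{nn}$ and $\ddot f/f=\chi$. This gives the last term of \eqref{eq:z+2}.

We may now set $\Omega=L^p$ with $p=z/2=d/2-1$. For any functions $F$ and $v$, eq.~\eqref{eq:resheat} and the second heat kernel coefficient of the Laplacian give the well-known relation \cite{KKW}
\begin{equation}\label{eq:KKW}
\Res F(L+v)^{-p}=\sigma_d\,p\int\di^dx\sqrt g\,F\Big(\frac R6-v\Big).
\end{equation}
Taking $F=U$ and $v=0$ gives the term $RU$ in \eqref{eq:z+2}.

\subsection{The main term}

Let $A=\partial_t\ln L$, an operator of order zero with principal symbol $-2K_{nn}$. Let $\Theta=[\ln L,\,\cdot\,]$, which lowers the order by one. Duhamel's formula gives
\begin{equation}\label{eq:duh}
\partial_tL^s=L^{s/2}\Big[\frac{2\sinh(s\Theta/2)}\Theta A\Big]L^{s/2},\qquad\text{hence}\qquad
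X=\frac{\tanh(p\Theta/2)}\Theta A .
\end{equation}
For a power series $\varphi$ define $[\![\varphi]\!]=\Res\big(L^{-p/2}AL^{-p/2}\varphi(\Theta)A\big)$. By cyclicity $\Theta$ is antisymmetric in this pairing, so odd powers drop out. Powers above the second have too low an order to contribute. Therefore
\begin{align}
\Res\Omega^{-1}X^2&=\Big[\!\!\Big[\frac{\cosh(p\Theta/2)\tanh^2(p\Theta/2)}{\Theta^2}\Big]\!\!\Big]
=\frac{p^2}4\Big([\![1]\!]-\frac{p^2}{24}[\![\Theta^2]\!]\Big).\label{eq:AX}
\end{align}
To find $[\![1]\!]$ we use the second variation
\begin{align}
\mathcal H&\equiv\partial_\varepsilon^2\Res(L+\varepsilon\dot L)^{-p}\big|_{\varepsilon=0}=-p\Res\big(\dot L\,\partial_tL^{-p-1}\big)\nonumber\\
&=4p\Big[\!\!\Big[\frac{\sinh(\Theta/2)\sinh((p+1)\Theta/2)}{\Theta^2}\Big]\!\!\Big]
=p(p+1)\Big([\![1]\!]+\frac{p^2+2p+2}{24}[\![\Theta^2]\!]\Big).\label{eq:AH}
\end{align}
Eliminating $[\![1]\!]$ between \eqref{eq:AX} and \eqref{eq:AH},
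\begin{equation}\label{eq:A2}
\Res\Omega^{-1}X^2=\frac p{2d}\,\mathcal H-\frac{p^2(p^2+p+1)}{48}\,[\![\Theta^2]\!].
\end{equation}

The last term needs only principal symbols. That of $\Theta A$ is a Poisson bracket, equal to $4i\,n^in^jn^k\nabla_kK_{ij}/|\xi|$. Hence
\begin{equation}\label{eq:A3}
[\![\Theta^2]\!]=16\sigma_d\!\int\!\sqrt g\av{(n^in^jn^k\nabla_kK_{ij})^2}
=16\sigma_d\!\int\!\sqrt g\;\frac{2I_1+4I_2+4I_3+4I_4+I_5}{d(d+2)(d+4)} .
\end{equation}

We obtain $\mathcal H$ from \eqref{eq:KKW}. Fix the time and identify half-densities with functions by means of $g^{1/4}$. The operator $L$ of another metric $g'$ then reads
\[
L[g']=-\nabla_i\,g'^{ij}\nabla_j+F^{-1}\nabla_i(g'^{ij}\nabla_jF),\qquad F=(g'/g)^{1/4}.
\]
Thus $\dot L=2\nabla_iK^{ij}\nabla_j+\frac12(\Delta K)$, and $L+\varepsilon\dot L=L[g']+v$ with
\begin{equation}
g'^{ij}=g^{ij}-2\varepsilon K^{ij},\qquad v=\frac\varepsilon2\Delta K-F^{-1}\nabla_i(g'^{ij}\nabla_jF).
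\end{equation}
Since $F=1+\varepsilon K/2+O(\varepsilon^2)$, we find $\int\sqrt{g'}\,v=-\frac14\varepsilon^2\int\sqrt g\,I_5+O(\varepsilon^3)$. The standard second variation of the Einstein--Hilbert action, with $g'_{ij}=g_{ij}+2\varepsilon K_{ij}+4\varepsilon^2K_{ik}K^k_j+\dots$, is
\begin{equation}
\partial_\varepsilon^2\!\int\!\sqrt{g'}R'\,\Big|_{0}=\int\!\sqrt g\,\big[-2I_1+4I_2-4I_4+2I_5-4KK^{ij}R_{ij}+R(K^2+2K_{ij}K^{ij})\big].
\end{equation}
Together these give $\mathcal H=\frac16\sigma_d\,p\int\sqrt g\,H$, with $H$ as in \eqref{eq:H}. We insert this and \eqref{eq:A3} into \eqref{eq:A2}, and use $4(p^2+p+1)=d^2-2d+4$:
\begin{equation}
\Res\Omega^{-1}X^2=\frac{\sigma_d\,z^2}{48d}\int\di^dx\sqrt g\,(H-J).
\end{equation}
This completes the derivation of \eqref{eq:z+2}.

\section{Physical modes of Ho\v rava gravity}\label{app:B}

\subsection{The reduced Lagrangian}

Choose linear coordinates $(x,x^A)$ such that the real mode depends only on $t$ and $x$. Write the spatial metric as
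\begin{equation}
c^2\di x^2+\mathsf g_{AB}(\di x^A+\mathcal A^A\di x)(\di x^B+\mathcal A^B\di x).
\end{equation}
For $\xi\ne0$, the conditions $\delta c=\delta\mathcal A^A=0$ fix the spatial diffeomorphisms completely and without time derivatives. Put $\mathsf g=e^T\exp(2y)\,e$ with $y=\zeta\,\mathbb I+h$, where $e(t)$ is a background frame with $\dot ee^{-1}$ symmetric. Then $\dot ee^{-1}=k_2+K_\perp\mathbb I/m$, where $K_\perp=mK/d-k_0$.

The shift enters through $N^x$, through $\theta=\partial_xN^x$ and through the transverse vector $v=e\,\partial_x(N^A+\mathcal A^AN^x)/2c$. Let $f=m\zeta-\ell$. To second order, the kinetic Lagrangian divided by the background $\sqrt\gamma$ is
\begin{equation}
\begin{gathered}
e^f\Big[(K_{nn}-\theta)^2+2(k_1-v)\cdot\exp(2y)(k_1-v)+\tr\mathcal K^2-\lambda(K_{nn}-\theta+\tr\mathcal K)^2\Big],\\
\mathcal K=k_2+\frac{K_\perp}m\mathbb I+\dot y-N^x\partial_xy+\frac12[y,[y,k_2]].
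\end{gathered}
\end{equation}
Integration by parts replaces $-N^x\partial_xy$ by $\theta y$. The quadratic terms that contain the shift are then
\begin{equation}
\begin{gathered}
\lambda_1\theta^2+2\theta(\lambda m\dot\zeta+\mathcal S)+2v^2-4v\cdot(f+2y)k_1,\\
\mathcal S\equiv\tr(k_2h)-dk_0\zeta+\Big(k_0+\frac{\lambda_dK}d\Big)\ell .
\end{gathered}
\end{equation}
Eliminating $\theta$ and $v$ leaves the quadratic Lagrangian
\begin{equation}\label{eq:L2}
\begin{split}
&\tr\dot h^2+m\epsilon\,\dot\zeta^2+2f\tr(k_2\dot h)+2\dot\zeta\Big[f(K_\perp-\lambda mK)-\frac{\lambda m}{\lambda_1}\mathcal S\Big]\\
&\quad-\frac{\mathcal S^2}{\lambda_1}+\big|[k_2,h]\big|^2-2f^2k_1^2-4f\,k_1\cdot yk_1-4|yk_1|^2+\tfrac12f^2L_0 ,
\end{split}
\end{equation}
to which \eqref{eq:V2} is added. The last term contributes a multiple of $L_0$, and we drop it.

In the non-projectable theory write $\ell=w\zeta+\tilde\ell$. The terms with $\tilde\ell$ are $\alpha|\xi|^{2d}\tilde\ell^2-2\tilde\ell\,[\tr(k_2\dot h)+\epsilon K_\perp\dot\zeta]$, plus terms of second order in $K_{ij}$. The solution for $\tilde\ell$ is of first order in $K_{ij}$, so the latter terms matter only from third order on. To the order we need, we may set $\ell=w\zeta$ in \eqref{eq:L2} and add
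\begin{equation}\label{eq:lapse}
-\frac{\big[\tr(k_2\dot h)+\epsilon K_\perp\dot\zeta\big]^2}{\alpha|\xi|^{2d}} .
\end{equation}

\subsection{The angular average}

The term \eqref{eq:lapse} is already of second order. It changes the kinetic matrix, and thereby shifts the sum of the frequencies by
\begin{equation}\label{eq:shift}
\frac{\omega_T\tr k_2^2+\omega_S\,\epsilon K_\perp^2/m}{2\alpha|\xi|^{2d}} .
\end{equation}
The rest has the form \eqref{eq:LM} in the variables $h$ and $\sqrt{m\epsilon}\,\zeta$, labelled $T$ and $S$, with $\eta=-dk_0$. From \eqref{eq:L2} we read off $M_{TT}=0$ and
\begin{equation}
M_{TS}-M_{ST}=\frac{m/\lambda_1-w}{\sqrt{m\epsilon}}\,k_2,\qquad
M_{SS}=\Big(\frac{d\lambda-\lambda_1}{\lambda_d}+\frac wm\Big)k_0+\text{const}\cdot K .
\end{equation}
The term with $K$ drops out of \eqref{eq:EM}, because $\av{k_0}=0$. For an orthonormal basis of traceless $h$ one has $\sum h^2=(n_T/m)\mathbb I$ and $\sum|[k_2,h]|^2=m\tr k_2^2$. Using \eqref{eq:av}, we get
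\begin{align}
\av{\tr U_{TT}}&=n_T\,q\,\Big(m-2-\frac1{\lambda_1}\Big),\\
\av{U_{SS}}&=-\frac q{\lambda_d}\Big[(d-w)^2\Big(\lambda_1+\frac1d\Big)+\lambda_1\Big]-\frac{w^2\lambda_dK^2}{m\,d^2}.
\end{align}
Eqs.~\eqref{eq:EM} and \eqref{eq:shift} now give
\begin{equation}
\begin{split}
\omega_T\av{E_2}\simeq{}&\frac1u\Big[\frac{dm\,q}8+\frac q2\Big(\frac{m(d\lambda-\lambda_1)}{\lambda_d}+w\Big)+\frac12\av{U_{SS}}\Big]\\
&+n_T\,q\Big[\frac{dm}8+\frac{m-2}2-\frac1{2\lambda_1}-\frac{(m-w\lambda_1)^2}{2m\lambda_1\lambda_d(1+u)}\Big]\\
&+\frac\nu{2\alpha}\Big[n_T\,q+u\epsilon\Big(\frac{mK^2}{d^2}+\frac qd\Big)\Big].
\end{split}
\end{equation}
Finally we insert \eqref{eq:onshell} and use the identities $\lambda_1+1/d=1+\lambda_d/d$ and $\lambda_1-m(d\lambda-\lambda_1)=d\lambda_d$. The three lines become $K^2/(2d\,n_0)$ times the three lines of $\cF$ in \eqref{eq:beta}.

\end{document}
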